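\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[round]{natbib}
\usepackage[margin=1.2in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\title{\textbf{A Short Derivation of the Asymptotic Bayes Risk of a General Class of Shrinkage Priors in Sparse Multiple Testing}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that many independent normal means are tested at once, and that a null hypothesis is rejected when its posterior shrinkage weight under a global-local prior exceeds one half. \citet{GTGC} proved that, for a large class of polynomially tailed priors and for data from a sparse two-groups model, this rule has Bayes risk within a constant factor of that of the Bayes Oracle. The global parameter may be tuned to the sparsity level or estimated from the data. We give a short proof of both of their main theorems. The decision is the sign of a single prior expectation, and two pointwise bounds on its integrand locate the rejection boundary. No posterior concentration or moment inequality is needed, and one argument serves both choices of the global parameter. The proof gives the exact limiting risk over the whole class, a limit which \citet{GC} had obtained under additional boundedness conditions on the prior.
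\end{abstract}

\section{Introduction}

A basic task in high-dimensional inference is to pick out a few signals from a long list of noisy measurements. In the standard model for this task, one observes independent pairs $(X_i,\nu_i)$, $i=1,\ldots,m$, only through the $X_i$, where
\begin{equation}\label{two}
\nu_i\sim\mathrm{Bernoulli}(p),\qquad X_i\mid\nu_i=0\sim N(0,1),\qquad X_i\mid\nu_i=1\sim N(0,1+\psi^2).
\end{equation}
The hypotheses are $H_{0i}:\nu_i=0$ against $H_{1i}:\nu_i=1$, and the loss is the number of wrong decisions. \citet{BCFG} found the asymptotic risk of the optimal rule, the Bayes Oracle, when $p$ is small and $\psi$ is large. They also characterized the fixed-threshold rules that match it.

One-group shrinkage priors replace the two components by a continuous scale mixture of normals. \citet{CPS} proposed to test with the horseshoe prior by thresholding the posterior shrinkage weight, and \citet{DG} showed that this rule attains the Oracle risk up to a constant. \citet{GTGC} extended the result to priors whose local variance has a regularly varying density, and to an empirical Bayes version of the rule. Their two main results, Theorems 3.1 and 3.2 of that paper, are our subject.

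Later work has gone in several directions. \citet{GC} identified the exact constant when the slowly varying part of the density is bounded, and bounded away from zero at infinity. \citet{Sal} gave upper bounds under general conditions on the mixing density, with a less sharp constant. \citet{PC} studied hierarchical versions of the rule, while \citet{PGC} and \citet{BCV} considered frequentist testing risks. In a study of estimation, \citet{Han} gave a fine expansion of the rejection boundary for smooth densities with log-power tails.

The purpose of this paper is to prove the theorems of \citet{GTGC}, in their full generality, by a much shorter argument. We do not estimate the posterior shrinkage weight at all. We only determine on which side of $1/2$ it lies, and this is a linear question about the prior. The only property of slowly varying functions that we use is $\log L(t)=o(\log t)$.

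Section 2 introduces the priors and the rules. Section 3 states the main results and compares the proof with earlier ones. Section 4 states the key inequality and its consequences for the error probabilities, and Section 5 is a brief discussion. All proofs are in the Appendix.

\subsection{Notations and Definition}
The letter $Z$ denotes a standard normal variable and $\Phi$ its distribution function. For positive quantities, $x\sim y$ means $x/y\to1$. We use the Mills ratio bound in the form
\begin{equation}\label{mills}
\Pr(Z^2>2s)\le e^{-s}/\sqrt{s},\qquad s>0.
\end{equation}
A measurable $L:(0,\infty)\to(0,\infty)$ is \emph{slowly varying} if $L(ct)/L(t)\to1$ as $t\to\infty$ for each $c>0$.

\section{The class of priors and the testing rules they induce}

The one-group model takes, independently over $i$,
\[
X_i\mid\mu_i\sim N(\mu_i,1),\qquad \mu_i\mid\lambda_i^2,\tau\sim N(0,\lambda_i^2\tau^2),
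\]
where the local parameters $\lambda_i^2$ have the probability density
\begin{equation}\label{prior}
\pi(t)=Kt^{-a-1}L(t),\qquad t>0,
\end{equation}
with $a>0$, $K>0$ and $L$ slowly varying. We write $\Pi$ and $E_\Pi$ for probability and expectation when $\lambda^2$ has density $\pi$, and put
\[
G(u)=\Pi(\lambda^2>u).
\]
The symbol $\Pr$ is reserved for the data, which always follow \eqref{two}. The main results assume one of the following:
\begin{enumerate}[(I)]
\item $a>1/2$;
\item $a=1/2$ and $L(t)/\sqrt{\log t}\to0$ as $t\to\infty$.
\end{enumerate}
These are the conditions of \citet{GTGC}, except that we drop their requirement $a<1$. As they show, the horseshoe, Strawderman--Berger and standard double Pareto priors satisfy (II).

Let $\kappa_i=1/(1+\lambda_i^2\tau^2)$, and let
\[
w_\tau(x)=1-E(\kappa_i\mid X_i=x,\tau)
\]
be the posterior shrinkage weight in the one-group model. The rule under study is
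\begin{equation}\label{rule}
\text{reject }H_{0i}\text{ if and only if }w_\tau(X_i)>1/2.
\end{equation}
Its empirical Bayes version replaces $\tau$ by the estimate of \citet{PKV},
\begin{equation}\label{tauhat}
\widehat\tau=\max\Big\{\frac1m,\frac{N}{c_2m}\Big\},\qquad N=\sum_{j=1}^m1\{X_j^2>c_1\log m\},
\end{equation}
where $c_1\ge2$ and $c_2\ge1$ are fixed.

\section{Asymptotic setting and the main results}

\subsection{The Bayes Oracle and the Asymptotic Setting}

A procedure with type I and type II error probabilities $t_{1i}$ and $t_{2i}$ has Bayes risk
\begin{equation}\label{risk}
R=\sum_{i=1}^m\{(1-p)t_{1i}+p\,t_{2i}\}.
\end{equation}
The parameters $p$ and $\psi$ vary with $m$ as in \citet{BCFG}.

\begin{assumption}\label{A}
As $m\to\infty$, we have $p\to0$, $\psi^2\to\infty$ and $(\log v)/\psi^2\to C\in(0,\infty)$, where $v=\psi^2(1-p)^2/p^2$.
\end{assumption}

Since $\log v=2\log(1/p)+\log\psi^2+o(1)$, the assumption gives
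\begin{equation}\label{scale}
\frac{2\log(1/p)}{1+\psi^2}\to C.
\end{equation}
The Oracle risk is then $R^{BO}_{Opt}\sim mp\,[2\Phi(\sqrt C)-1]$ \citep{BCFG}. This formula serves only to interpret the results.

\subsection{Main Results}

The first theorem treats $\tau$ as a tuning parameter, and the second treats the plug-in rule.

\begin{thm}\label{main1}
Let the data follow \eqref{two} under Assumption \ref{A}, and let the prior \eqref{prior} satisfy (I) or (II). If $\tau/p$ has a limit in $(0,\infty)$, then the Bayes risk of \eqref{rule} satisfies
\[
R_{OG}=mp\,[2\Phi(\sqrt{2aC})-1]\,(1+o(1))\qquad\text{as }m\to\infty.
\]
\end{thm}

\begin{thm}\label{main2}
Let the data follow \eqref{two} under Assumption \ref{A}, with $p\propto m^{-\epsilon}$ for some $0<\epsilon<1$. Let the prior \eqref{prior} satisfy (I) or (II). Then the Bayes risk of \eqref{rule} with $\tau=\widehat\tau$ satisfies
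\[
R^{EB}_{OG}=mp\,[2\Phi(\sqrt{2aC})-1]\,(1+o(1))\qquad\text{as }m\to\infty.
\]
\end{thm}

Theorems 3.1 and 3.2 of \citet{GTGC} assert the lower bound contained in Theorem \ref{main1} and, for both risks, the upper bound
\[
mp\bigg[2\Phi\bigg(\sqrt{\frac{2aC}{\eta(1-\delta)}}\bigg)-1\bigg](1+o(1)),\qquad 0<\eta<\tfrac12,\quad 0<\delta<1.
\]
As $\eta(1-\delta)<1$, their theorems follow from ours. Under (II), both risks are asymptotically equal to the Oracle risk.

\subsection{A comparison with the works of Ghosh et al.\ (2016) and Ghosh and Chakrabarti (2017)}

The original proof begins with a posterior moment inequality and a posterior concentration inequality, obtained with Karamata's integral theorems. It deduces three bounds on error probabilities for fixed $\tau$. Two further bounds for the plug-in rule come from a leave-one-out argument and from monotonicity of $w_\tau(x)$ in $\tau$. \citet{GC} reach the exact constant by adding a finer estimate of the posterior integrals, developed for minimax estimation, and they need the restrictions on $L$ mentioned in Section 1. For such $L$, the value of the limit is due to them.

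Here the posterior inequalities are replaced by the two displays \eqref{upper} and \eqref{lower}, and all the error bounds by the single Theorem \ref{errors}. The saving comes from never bounding the numerator and the denominator of a posterior mean separately. The argument also covers functions $L$ that are unbounded or tend to zero.

Several ingredients are not new. The crude bound on the exponential factor behind \eqref{upper}, followed by the Mills ratio, is how \citet{DG} and \citet{GTGC} control the type I error. Writing the weight as an integral over the prior variance and splitting the range of that variance is done by \citet{PSS} and \citet{Sal}. The latter also treats general plug-in estimates that overshoot with probability $o(p)$, which is close to our condition \eqref{window}. Reading the risk from the position of a threshold goes back to \citet{BCFG}.

\section{A key inequality and the probabilities of type I and type II errors}

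\subsection{Location of the Rejection Boundary}

The following deterministic statement carries the whole argument. Since $\log(1/G(\tau^{-2}))\sim2a\log(1/\tau)$ by Lemma \ref{tail} below, its two parts agree to first order.

\begin{thm}\label{key}
Consider the prior \eqref{prior} and fix $\rho>2a$. There is $\tau_0>0$ such that, for all $0<\tau<\tau_0$ and all real $x$,
\begin{enumerate}[(i)]
\item $w_\tau(x)\le1/2$ whenever $x^2/2\le-\log\{2G(\tau^{-2})\}$;
\item $w_\tau(x)>1/2$ whenever $x^2/2\ge\rho\log(1/\tau)$.
\end{enumerate}
\end{thm}

\subsection{Error probabilities when $\tau$ is of the order of $p$}

Because Theorem \ref{key} holds for all small $\tau$ at once, it can be applied to a random $\tau$, however that depends on the data.

\begin{thm}\label{errors}
Suppose that \eqref{two}, Assumption \ref{A} and (I) or (II) hold. Let $\widetilde\tau$ be a positive statistic, possibly nonrandom, such that for some constants $0<b\le B$,
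\begin{equation}\label{window}
\Pr\big(\widetilde\tau\notin[bp,Bp]\big)=o(p).
\end{equation}
Then the rule \eqref{rule} with $\tau=\widetilde\tau$ satisfies, uniformly in $i$,
\[
t_{1i}=o(p),\qquad t_{2i}=2\Phi(\sqrt{2aC})-1+o(1).
\]
\end{thm}

\begin{remark}
We do not need $w_\tau(x)$ to increase with $\tau$, and in the class \eqref{prior} it need not. To see this, let $\lambda^2$ take the values $1$ and $M^2$ with equal probability. By \eqref{bayes}, as $M\to\infty$, the weight $w_\tau(0)$ tends to $1/(2+2\sqrt2)$ at $\tau=M^{-1}$ and to $0$ at the larger value $\tau=M^{-1/2}$. For a fixed large $M$, the decrease persists for all densities weakly close to this law. Some of these have the form \eqref{prior}, because slow variation does not restrict $L$ on compact sets.
\end{remark}

\section{Discussion}

The prior enters the proof only through the three tail estimates of Lemma \ref{tail}. The two exponents in \eqref{exponent} fix the rejection boundary, and hence the limiting type II error. The bound \eqref{small} makes the type I contribution negligible. The theorems therefore hold for any distribution of $\lambda^2$ with these three properties, whether or not it has a density. Likewise, any estimate of $\tau$ that satisfies \eqref{window} may replace \eqref{tauhat}. We do not claim that (II) is necessary when $a=1/2$, and we do not treat the full Bayes rule with a half-Cauchy prior on $\tau$.

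\appendix
\section{Appendix}

\subsection{The Tail of the Mixing Distribution}

We quote one textbook fact: every slowly varying $L$ satisfies $\log L(t)/\log t\to0$ as $t\to\infty$ \citep[Proposition 1.3.6]{BGT}.

\begin{lem}\label{tail}
For the prior \eqref{prior}, as $u\to\infty$,
\begin{equation}\label{exponent}
G(u)=u^{-a+o(1)}\qquad\text{and}\qquad G(u)-G(2u)=u^{-a+o(1)}.
\end{equation}
Under (I) or (II), also
\begin{equation}\label{small}
G(u)=o\big(\sqrt{(\log u)/u}\,\big).
\end{equation}
\end{lem}

\begin{proof}
Fix $0<\gamma<a$. For large $t$ we have $t^{-a-1-\gamma}\le\pi(t)\le t^{-a-1+\gamma}$. So for large $u$,
\[
u(2u)^{-a-1-\gamma}\le G(u)-G(2u)\le G(u)\le u^{-a+\gamma}/(a-\gamma).
\]
As $\gamma$ is arbitrary, this proves \eqref{exponent}, which implies \eqref{small} under (I). Under (II), substituting $t=uy$ gives
\[
G(u)=o(u^{-1/2})\int_1^\infty y^{-3/2}\sqrt{\log(uy)}\,dy,
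\]
and \eqref{small} follows from $\log(uy)\le(\log u)(1+\log y)$ for $u\ge e$, $y\ge1$.
\end{proof}

\subsection{Proofs}

\begin{proof}[\textbf{Proof of Theorem \ref{key}}]
Put $s=x^2/2$, $V=\tau^2\lambda^2$ and $W=V/(1+V)$, so that $W=1-\kappa$. Given $V$, the observation is $N(0,1+V)$. Its density at $x$ is the standard normal density multiplied by $\sqrt{1-W}\,e^{sW}$. Hence
\begin{equation}\label{bayes}
w_\tau(x)=\frac{E_\Pi[W\sqrt{1-W}\,e^{sW}]}{E_\Pi[\sqrt{1-W}\,e^{sW}]}.
\end{equation}
Therefore $w_\tau(x)>1/2$ if and only if $D>0$, where
\[
D=E_\Pi[He^{sW}],\qquad H=(2W-1)\sqrt{1-W}.
\]
Note that $|H|\le1$, and that $H>0$ exactly when $V>1$.

(i) We have $He^{sW}\le e^s$ on $\{V>1\}$ and $He^{sW}\le H$ on $\{V\le1\}$. Thus
\begin{equation}\label{upper}
D\le e^sG(\tau^{-2})+E_\Pi[H\,1\{V\le1\}].
\end{equation}
The last term does not involve $s$, and it tends to $-1$ as $\tau\to0$ by bounded convergence. So for small $\tau$ we have $D\le0$ whenever $e^sG(\tau^{-2})\le1/2$.

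(ii) Put $\ell=\log(1/\tau)$, and take $\tau$ so small that $\ell>2$. Of the region where $H>0$, keep only $\{\ell<V\le2\ell\}$. There $W\ge1-1/\ell$ and $H\ge(1-2/\ell)/\sqrt{1+2\ell}$. On the region where $H\le0$, use $W\le1/2$ if $1/\ell<V\le1$, and $W\le1/\ell$ if $V\le1/\ell$. This gives
\begin{equation}\label{lower}
D\ge\frac{1-2/\ell}{\sqrt{1+2\ell}}\,\Pi(\ell<V\le2\ell)\,e^{s-s/\ell}\;-\;\Pi(V>1/\ell)\,e^{s/2}\;-\;e^{s/\ell}.
\end{equation}
Apply \eqref{exponent} at $u=\ell^{\pm1}\tau^{-2}=e^{(2+o(1))\ell}$. As $\tau\to0$, both probabilities in \eqref{lower} are $e^{-(2a+o(1))\ell}$, and the fraction in front is $e^{o(\ell)}$. None of these error terms involves $s$. For $s\ge\rho\ell$, the logarithms of the ratios of the first term to the second and to the third are therefore
\[
\Big(\frac12-\frac1\ell\Big)s+o(\ell)\ge\Big(\frac\rho2+o(1)\Big)\ell
\qquad\text{and}\qquad
\Big(1-\frac2\ell\Big)s-(2a+o(1))\ell\ge(\rho-2a+o(1))\ell.
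\]
Both lower bounds tend to infinity. So for small $\tau$ the first term is more than twice each of the other two, and $D>0$, for all $s\ge\rho\ell$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{errors}}]
Fix $\rho>2a$, and set
\[
q=G\big((Bp)^{-2}\big),\qquad s_-=-\log(2q),\qquad s_+=\rho\log\{1/(bp)\}.
\]
By Lemma \ref{tail}, $s_-\sim2a\log(1/p)$ and $q=o\big(p\sqrt{\log(1/p)}\big)$.

Let $\Omega=\{bp\le\widetilde\tau\le Bp\}$. On $\Omega$ we have $G(\widetilde\tau^{-2})\le q$ and $\rho\log(1/\widetilde\tau)\le s_+$. So once $Bp<\tau_0$, Theorem \ref{key} shows that on $\Omega$,
\[
H_{0i}\text{ is accepted if }X_i^2\le2s_-,\qquad H_{0i}\text{ is rejected if }X_i^2\ge2s_+.
\]
By \eqref{window}, the complement of $\Omega$ has probability at most $o(p)/(1-p)=o(p)$ given $\nu_i=0$, and at most $o(p)/p=o(1)$ given $\nu_i=1$. These bounds do not depend on $i$.

For the type I error, \eqref{mills} now gives
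\[
t_{1i}\le\Pr(Z^2>2s_-)+o(p)\le\frac{2q}{\sqrt{s_-}}+o(p)=o(p).
\]
For the type II error,
\[
\Pr\Big(Z^2\le\frac{2s_-}{1+\psi^2}\Big)-o(1)\;\le\;t_{2i}\;\le\;\Pr\Big(Z^2<\frac{2s_+}{1+\psi^2}\Big)+o(1).
\]
By \eqref{scale}, the two sides converge to $2\Phi(\sqrt{2aC})-1$ and $2\Phi(\sqrt{\rho C})-1$. Now let $\rho\downarrow2a$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main1}}]
For suitable $b$ and $B$, the number $\tau$ lies in $[bp,Bp]$ for all large $m$, so \eqref{window} holds. Insert Theorem \ref{errors} into \eqref{risk}.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{main2}}]
By Theorem \ref{errors} and \eqref{risk}, it is enough to check \eqref{window} for $\widehat\tau$. The count $N$ is binomial with $m$ trials and success probability
\[
\alpha=(1-p)\Pr(Z^2>c_1\log m)+p\Pr\Big(Z^2>\frac{c_1\log m}{1+\psi^2}\Big).
\]
The first term is $O(1/m)=o(p)$ by \eqref{mills}. In the second, $c_1\log m/(1+\psi^2)\to c_1C/(2\epsilon)$ by \eqref{scale}. Hence $\alpha\sim\beta p$, with $\beta=\Pr\{Z^2>c_1C/(2\epsilon)\}>0$, and $m\alpha$ is of exact order $m^{1-\epsilon}$.

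Since $Ee^{\pm N}\le\exp\{(e^{\pm1}-1)m\alpha\}$, Markov's inequality gives the usual Chernoff bound
\[
\Pr(N\ge2m\alpha)+\Pr(N\le m\alpha/2)\le e^{-(3-e)m\alpha}+e^{-(1/2-1/e)m\alpha}=o(p).
\]
Outside these two events, for large $m$, we have $\widehat\tau=N/(c_2m)\in[\beta p/(3c_2),\,3\beta p/c_2]$. This is \eqref{window}.
\end{proof}

\end{document}
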